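\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts}
\newcommand{\Zp}{{\bf Z}_p}
\newcommand{\Qp}{{\bf Q}_p}
\newcommand{\Fp}{{\bf F}_p}
\newcommand{\Cp}{{\bf C}_p}
\newcommand{\OC}{{\cal O}_{{\bf C}_p}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\head}[1]{\bigskip\bigskip\centerline{\bf #1}\bigskip}
\newcommand{\stat}[1]{\bigskip\noindent{\bf #1}}

\begin{document}

\title{A $p$-adic Weyl Law for Symmetric Products of Kloosterman Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\bigskip

Let $p$ be an odd prime. We prove that for every $p$-adic weight outside a set of Hausdorff dimension zero, the $n$-th slope of the symmetric product $L$-function of the classical Kloosterman sums is asymptotic to $2pn/(p-1)$. The same law governs the zeros and the poles of Dwork's unit root $L$-function and, for almost all integers $k$, the first $o(\sqrt k)$ slopes of the $k$-th symmetric product. We also obtain the optimal quadratic lower bound for the Newton polygon at all weights, and a subquadratic bound of Gouv\^ea--Mazur type at almost all weights.

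\head{0. Introduction}

Let $p$ be an odd prime, let $\ord$ be the valuation of $\Cp$ with $\ord p=1$, and let $\zeta\in\Cp$ be a primitive $p$-th root of unity. For a closed point $\lambda$ of ${\bf G}_m/\Fp$ of degree $d$, write
$$\sum_{x\in{\bf F}_{p^d}^\ast}\zeta^{{\rm Tr}(x+\lambda/x)}=-\pi_1(\lambda)-\pi_2(\lambda),\qquad \pi_1(\lambda)\pi_2(\lambda)=p^d.$$
This Kloosterman sum lies in ${\bf Z}[\zeta+\zeta^{-1}]$ and is congruent to $-1$ modulo $\zeta-1$. So we may assume that $\pi_1(\lambda)$ is a $1$-unit of the field $K=\Qp(\zeta+\zeta^{-1})$. For a positive integer $k$ and for $s\in\Zp$, put
\begin{align*}
L_k(T)&=\prod_\lambda\prod_{m=0}^k\bigl(1-\pi_1(\lambda)^{k-m}\pi_2(\lambda)^mT^{\deg\lambda}\bigr)^{-1},\\
L(s,T)&=\prod_\lambda\prod_{m=0}^\infty\bigl(1-\pi_1(\lambda)^{s-m}\pi_2(\lambda)^mT^{\deg\lambda}\bigr)^{-1}=\sum_{n\geq0}c_n(s)T^n.
\end{align*}
The first is $L({\bf G}_m,{\rm Sym}^k({\rm Kl}_2),T)$, a polynomial with integer coefficients. The Euler products give
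\begin{equation}
L(k,T)=L_k(T)\,L(-k-2,p^{k+1}T).\tag{0.1}
\end{equation}
Hence $L(s,T)\in\Zp[[T]]$ is the limit of $L_k(T)$ as $k$ tends to infinity and converges $p$-adically to $s$. It is an entire function of $T$ ([H1], [H2]).

Let $\sigma_1(s)\leq\sigma_2(s)\leq\cdots$ be the slopes of $L(s,T)$, that is, the valuations of its reciprocal zeros. We set $\sigma_n(s)=\infty$ if there are fewer than $n$ zeros. The height of the Newton polygon at $n$ is
$$N_s(n)=\sigma_1(s)+\cdots+\sigma_n(s).$$
The slopes of $L_k(T)$ are at most $k+1$, so by (0.1) they are the first $\deg L_k$ slopes of $L(k,T)$.

Completing work of Robba [R], Fu and Wan [FW] found the degree, the bad factors and the functional equation of $L_k(T)$. They then asked for its Newton polygon, or at least a quadratic lower bound uniform in $k$. They also asked how the slopes vary with $k$, and what the slopes of $L(s,T)$ are.

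The known results for $p\geq5$ are lower bounds. Haessig [H1] gave the first uniform one. Fres\'an, Sabbah and Yu [FSY] improved it to the Hodge bound $n(n-1)$, which holds for every $L(s,T)$ ([H2]). Lower bounds for Kloosterman sums in more variables are in [HS2] and [WY]. For $p=2$ and $3$, Haessig [H2] identified these $L$-functions with characteristic series of $U_p$ on modular forms, and deduced the exact slopes for $p=2$ and odd weights. No such interpretation is known for $p\geq5$.

We determine the growth of the slopes at almost every weight. It is faster than the Hodge bound predicts. Throughout the paper, implied constants depend only on $p$.

\stat{Theorem 0.1.} (1) There is a set ${\cal E}\subset\Zp$ of Hausdorff dimension zero such that for every $s\in\Zp-{\cal E}$ and all $n\geq n_0(s)$, we have
$$\sigma_n(s)=\frac{2p}{p-1}\,n+O(n^{3/4}\log n).$$

(2) Let $n\geq2$ and $x\geq1$. For all but $O(n^2+x/n^2)$ of the positive integers $k\leq x$, the polynomial $L_k(T)$ has degree at least $n$, and its $n$-th slope is $\frac{2p}{p-1}n+O(n^{3/4}\log n)$.

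(3) The relation $\sigma_n(s)\sim\frac{2p}{p-1}n$ fails for all $s$ in a dense $G_\delta$ subset of $\Zp$.

\bigskip
By (3), an uncountable exceptional set is unavoidable in (1). If we apply (2) along a geometric progression of values of $n$, we see that for all but $o(x)$ integers $k\leq x$ the asymptotic law holds simultaneously for $n_1\leq n\leq n_2$, provided $n_1\to\infty$ and $n_2=o(\sqrt x)$.

The corresponding lower bound has no exceptions.

\stat{Theorem 0.2.} For all $s\in\Zp$ and $n\geq1$, we have
$$N_s(n)\geq\frac{p}{p-1}\,n^2-O(n^{3/2}).$$
In particular, this bound holds for the Newton polygon of $L_k(T)$, uniformly in $k$. The leading coefficient is optimal: for the Haar measure of mass $1$,
$$\int_{\Zp}N_s(n)\,ds=\frac{p}{p-1}\,n^2+O(n^{3/2}).$$

Wan's method [W1] shows that the slopes up to $x$ depend only on $s$ modulo $p^{O(x^2)}$. Near almost every weight, a smaller exponent suffices.

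\stat{Theorem 0.3.} For every $s\in\Zp-{\cal E}$ there is a constant $C_s$ with the following property. If $x\geq2$, $s'\in\Zp$ and $\ord(s'-s)\geq C_sx^{3/2}(\log x)^2$, then $L(s,T)$ and $L(s',T)$ have the same slopes up to $x$, with the same multiplicities.

\bigskip
Finally, consider Dwork's unit root $L$-function
$$L_{\rm unit}(s,T)=\prod_\lambda\bigl(1-\pi_1(\lambda)^sT^{\deg\lambda}\bigr)^{-1}=\frac{L(s,T)}{L(s-2,pT)}.$$
Wan [W2] proved that functions of this kind are meromorphic and bounded the number of their zeros and poles from above. To count the zeros and poles, one must also control cancellation in the quotient.

\stat{Theorem 0.4.} For all but countably many $s\in\Zp$, the functions $L(s,T)$ and $L(s-2,pT)$ have no common zero. Consequently, for $s$ outside a set of Hausdorff dimension zero, $L_{\rm unit}(s,T)$ has infinitely many zeros and poles, and for large $n$ the $n$-th zero and the $n$-th pole both have slope $\frac{2p}{p-1}n+O(n^{3/4}\log n)$.

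\stat{Remarks.} These theorems do not give the exact Newton polygon. We cannot decide whether a prescribed weight, such as $s=1$, lies in ${\cal E}$. Theorem 0.1 (2) gives nothing for the slopes of $L_k(T)$ of index beyond $\sqrt k$. For modular forms, the analogous questions go back to Gouv\^ea [G] and to the ghost conjecture [BP]. They are answered in [LTXZ], under hypotheses on the residual representation, using the representation theory of ${\rm GL}_2(\Qp)$.

The main step here is a lower bound for the mean of $\ord c_n(s)$ over a disc. We transport the Hodge line along the Gauss--Manin connection, and show that this transport is integral and is an inseparable map modulo $p$. Its Taylor coefficients give cohomology classes on which Frobenius is more divisible than the Hodge filtration requires. The determinant of these classes is a polynomial in $s$ whose mean valuation can be estimated.

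For the upper bound, we use the functional equation at classical weights to find points where the Newton polygon meets the lower bound. This idea is taken from [DWX] and [LWX]. The study of the zeros of $c_n(s)$ as a function of the weight is suggested by [BP].

\bigskip
The transport is studied in \S1, and the mean lower bound is proved in \S2. Theorems 0.1--0.3 are deduced in \S3. In \S4 we rule out cancellation and prove Theorem 0.4.

\head{1. Parallel transport in the Dwork module}

Let $\ell(x)=\sum_{i\geq0}x^{p^i}/p^i$, and let $E(x)=\exp\ell(x)\in\Zp[[x]]$ be the Artin--Hasse series. Let $\gamma$ be the root of $\ell$ with $\ord\gamma=1/(p-1)$ and $E(\gamma)=\zeta$. The Newton polygon of $\ell(x)/x$, regarded as a series in $x^{p-1}$, shows that $\varpi=\gamma^{p-1}$ is a uniformizer of $\Zp$. Put
$$\gamma_i=\sum_{j=0}^i\frac{\gamma^{p^j}}{p^j},\qquad g(x)=\sum_{i\geq0}\gamma_i\Bigl(\frac x\gamma\Bigr)^{p^i},$$
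$$G(X)=\exp\bigl(\varpi g(X/\varpi)\bigr),\qquad b(X)=\frac{XG'(X)}{G(X)}.$$

\stat{Lemma 1.1.} (1) We have $g\in x+p\Zp[[x]]$ and $g(x)-g(x^p/\varpi)=\ell(x)$.

(2) We have $G\in1+X+X^2\Zp[[X]]$, $\;b\in X+X^3\Zp[[X^2]]$, and $b'\equiv1$ modulo $p$.

\stat{Proof.} The coefficient of $x$ in $g$ is $1$. For $i\geq1$, the coefficient of $x^{p^i}$ is $-\sum_{j>i}\gamma^{p^j-p^i}/p^j$. It lies in $\Qp$ and has valuation $p^i-i-1\geq1$. The identity in (1) follows from $\gamma_i-\gamma_{i-1}=\gamma^{p^i}/p^i$. It gives $G(x^p)=\exp(\varpi g(x))E(x)^{-\varpi}$, so $G$ and $b$ have coefficients in $\Zp$. Only the monomials $X^{p^i}$ occur in $b$, and (2) follows.

\bigskip
Put $z=x_1x_2$, $X_i=\varpi x_i$ and $Z=X_1X_2=\varpi^2z$. Consider the rings
$$R=\Zp[[x_1,x_2]]\supset R'=\Zp[[X_1,X_2]],\qquad A=\Zp[[z]]\supset A'=\Zp[[Z]].$$
The operators $D_i=x_i\partial/\partial x_i+x_ig'(x_i)$ on $R$ commute. Since $\varpi x_ig'(x_i)=b(X_i)$, the operators $\varpi D_i$ preserve $R'$. The difference $D=D_1-D_2$ is $A$-linear. Let
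$$V=R/DR,\qquad V'=R'/\varpi DR'.$$
The operator $D_1$ induces a connection $\nabla$ on $V$ and on $V'[1/p]$, lying over the derivation $\theta=z\,d/dz=Z\,d/dZ$. Let $v_0$ be the class of $1$, and let $v_1=\nabla v_0$.

\stat{Lemma 1.2.} The $A$-module $V$ is free with basis $v_0,v_1$. The $A'$-module $V'$ is free with basis $v_0,\varpi v_1$. In particular $V'\subset V$.

\stat{Proof.} We show that the $A$-linear map
$$R\oplus A^2\to R,\qquad(f,a_0,a_1)\mapsto Df+a_0+a_1x_1g'(x_1)$$
is bijective. Both modules are $(p,z)$-adically complete, and $p,z$ is a regular sequence on them. So we may work modulo $(p,z)$, where $R$ becomes $\Fp\oplus x_1\Fp[[x_1]]\oplus x_2\Fp[[x_2]]$.

On the second summand, $D$ is $\Fp[[x_1^p]]$-linear and sends the basis element $x_1^a$ ($1\leq a\leq p$) to $ax_1^a+x_1^{a+1}$. So it is injective there, and $x_1$ is a basis of its cokernel. The third summand is similar, and $D1=x_1-x_2$. This proves the bijectivity.

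On $R'/(p,Z)$, the operator $\varpi D$ is multiplication by $b(X_1)-b(X_2)$, a unit multiple of $X_1-X_2$. It is injective, and $1,b(X_1)$ is a basis of its cokernel. The same argument applies.

\bigskip
We now recall the Frobenius structure. Let $\varphi:R'\to R$ be the homomorphism $X_i\mapsto x_i^p$. It identifies $A\otimes_{\varphi,A'}R'$ with the ring of series in those monomials $x_1^ax_2^c$ for which $a\equiv c$ modulo $p$. Let $\alpha:R\to A\otimes_\varphi R'$ be multiplication by $E(x_1)E(x_2)$, followed by deletion of all other monomials. Lemma 1.1 (1) gives $\alpha D_i=(\theta\otimes1+1\otimes pD_i)\alpha$. Hence $\alpha$ induces an $A$-linear map
$$\Phi:V\to A\otimes_\varphi V',\qquad\Phi\nabla=(\theta\otimes1+1\otimes p\nabla)\Phi.$$
Let $B(z)$ be its matrix with respect to $v_0,v_1$. Its entries lie in $A$, and its second row is divisible by $p$.

With $x_1=\gamma x$ and $x_2=\gamma t/x$, the map $\alpha$ is the usual Dwork operator of $x+t/x$. So if $t$ is a Teichm\"uller representative of a closed point $\lambda$ of degree $d$, then
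\begin{equation}
B(\gamma^2t^{p^{d-1}})\cdots B(\gamma^2t^p)B(\gamma^2t)\ \hbox{ has eigenvalues }\ \pi_1(\lambda),\ \pi_2(\lambda).\tag{1.1}
\end{equation}
This is due to Dwork [Dw]. See [HS1] and [H1] for the Artin--Hasse splitting function.

Fix $k\geq1$. Let $M$ be the module of symmetric tensors in $V^{\otimes k}$, the tensor power being taken over $A$. Let $M'\subset M$ be the module of symmetric tensors in $V'^{\otimes k}$, taken over $A'$. Define $\psi:A\to A'$ by $\psi(\sum a_iz^i)=\sum a_{pi}Z^i$, and put $\beta=(\psi\otimes1)\Phi^{\otimes k}$. Then
\begin{equation}
\beta(M)\subset M',\qquad\beta\nabla=p\nabla\beta.\tag{1.2}
\end{equation}
So $\beta$ is a completely continuous operator on the Banach space $M[1/p]$. By (1.1) and Dwork's trace formula,
\begin{equation}
L_k(T)=\frac{\det(1-T\beta)}{\det(1-pT\beta)}.\tag{1.3}
\end{equation}

Write $Z=X^2$, so that $\theta=\frac12X\,d/dX$. Let ${\cal O}$ be the $p$-adic completion of $\Zp[[X]][1/X]$, and put $\nu=1/\varpi$. The next lemma is an integral form of the stationary phase expansion.

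\stat{Lemma 1.3.} There is an $A'$-linear map $I:V'\to{\cal O}$ such that
$$I(v_0)\equiv1,\quad I(\varpi v_1)\equiv b\pmod p,\qquad I(\nabla v)=\Bigl(\theta+\nu b-\frac14\Bigr)I(v).$$

\stat{Proof.} Embed $R'$ in $\Zp[[X,y-1]]$ by $X_1=Xy$, $X_2=X/y$, and put $H=G(Xy)G(X/y)$. Then $D=H^{-\nu}\circ y\partial_y\circ H^\nu$, and $\nabla$ is induced by $H^{-\nu}\circ\theta\circ H^\nu$, with $y$ held fixed. Only logarithmic derivatives of $H^\nu$ enter these formulas.

The series $H/G(X)^2-1$ is divisible by $X$, and its expansion in $y-1$ starts with $Xb'(X)(y-1)^2$. Since $b'\equiv1$ and $p$ is odd, we can write
$$H=G(X)^2(1+Xw^2),$$
where $w\in(y-1)\Zp[[X,y-1]]$ and $\partial w/\partial y\equiv1$ modulo $p$ at $y=1$. From now on we differentiate in the coordinates $X,w$.

For $F=\sum F_r(X)w^r\in\Zp[[X,w]][1/p]$, define
$$\langle F\rangle=\sum_{r\geq0}\mu_rF_{2r},\qquad\mu_r=(-X)^{-r}\prod_{i=0}^{r-1}\frac{i+1/2}{\nu+i+3/2}\in p^r{\cal O}.$$
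Let $\delta=H^{-\nu}\circ\partial_w\circ H^\nu=\partial_w+2\nu Xw/(1+Xw^2)$. We have
$$\delta\bigl((1+Xw^2)w^a\bigr)=aw^{a-1}+(a+2+2\nu)Xw^{a+1},$$
so the recursion for $\mu_r$ shows that $\langle\ \rangle$ vanishes on the image of $\delta$.

For $f\in R'$, put $F=f\,\partial_wy/y$ and $I(f)=\langle F\rangle$. Then $I(f)\equiv f(X,X)$ modulo $p$, which gives the two congruences. Replacing $f$ by $Df$ replaces $F$ by $\delta f$, so $I$ factors through $V'$. Applying $\nabla$ to $f$ replaces $F$ by
$$\theta F+\nu bF+\frac{\nu Xw^2}{2(1+Xw^2)}F-\delta(f\,\theta y/y).$$
As $\langle\delta(wF)\rangle=0$, the third term contributes $-\sum_r(\frac r2+\frac14)\mu_rF_{2r}$. Since $\theta\mu_r=-\frac r2\mu_r$, the last formula of the lemma follows.

\bigskip
Let $\tau$ be a new variable, and put
$$e=\frac{p-1}2,\qquad\omega=\tau^pZ^e.$$
We write $[Z^l]f$ for the coefficient of $Z^l$ in $f$, and similarly for other monomials. Note that $b^2\in ZA'$.

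\stat{Proposition 1.4.} There are series $Y,J\in1+\tau\Zp[[Z,\tau]]$, independent of $k$, with the following properties.

(1) Modulo $p$, both $Y$ and $J$ lie in $1+\omega\,\Fp[[Z,\omega]]^\ast$.

(2) For every $f\in\Zp[[Z,\tau]]$, we have
$$f\,(1-\tau^2b^2)^{-k/2}\,(v_0+\tau\varpi v_1)^{\otimes k}\equiv\sum_{l\geq0}\bigl([Z^l]\,fY^{-l}J^k\bigr)\,Z^lv_0^{\otimes k},$$
in the sense that the coefficients of each power of $\tau$ are congruent modulo $\nabla M[1/p]$.

\stat{Proof.} For $\varepsilon\in\tau A'[1/p][[\tau]]$, consider the transport operator
$${\cal P}=\sum_{r\geq0}\frac{\varepsilon^r}{r!}\nabla^r.$$
It is multiplicative on tensors, and it sends a function $f(Z)$ to $f(Z\exp\varepsilon)$. We have ${\cal P}v_0=a_0v_0+a_1v_1$, where $a_0=1+O(\varepsilon^2)$ and $a_1=\varepsilon+O(\varepsilon^2)$ are power series in $\varepsilon$ over $A'[1/p]$. So there is a unique $\varepsilon$ with $a_1/a_0=\varpi\tau$. With this choice, put
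$$Y=\exp\varepsilon,\qquad J_0=1/a_0,\qquad J=J_0(1-\tau^2b^2)^{-1/2},\qquad\widetilde X=XY^{1/2}.$$
Thus
\begin{equation}
v_0+\tau\varpi v_1=J_0\,{\cal P}v_0.\tag{1.4}
\end{equation}
For $h\in{\cal O}$, we define $h(\widetilde X)$ by Taylor's formula at $X$. All the divided derivatives $h^{(r)}/r!$ lie in ${\cal O}$.

Let $I_+=I$, and let $I_-$ be $I$ followed by $X\mapsto-X$. Put
$$S_\pm=I_\pm(v_0)\in1+p{\cal O},\qquad Q_\pm=I_\pm(v_0+\tau\varpi v_1)/S_\pm\in1+\tau{\cal O}.$$
Then $Q_\pm\equiv1\pm\tau b$ modulo $p$. The logarithmic derivative of $G^{\pm2\nu}X^{-1/2}$ under $\theta$ is $\pm\nu b-\frac14$. So Lemma 1.3 and (1.4) give
\begin{equation}
Q_\pm=J_0\Bigl(\frac{G(\widetilde X)}{G(X)}\Bigr)^{\pm2\nu}\Bigl(\frac{\widetilde X}X\Bigr)^{-1/2}\frac{S_\pm(\widetilde X)}{S_\pm(X)}\tag{1.5}
\end{equation}
in $1+\tau{\cal O}[1/p][[\tau]]$.

Divide one of these equations by the other and raise the result to the power $\varpi/4$. With $\Gamma=G\cdot(S_+/S_-)^{\varpi/4}\in G+p{\cal O}$, we get
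$$\Gamma(\widetilde X)=\Gamma(X)\,(Q_+/Q_-)^{\varpi/4}.$$
The right side lies in ${\cal O}[[\tau]]$, and $\Gamma'$ is a unit of ${\cal O}$. Solving for the coefficients of $\widetilde X$ one at a time, we find $\widetilde X\in{\cal O}[[\tau]]$. Since ${\cal O}\cap A'[1/p]=A'$, the series $Y$ is integral.

Modulo $p$, the last equation becomes
$$G(\widetilde X)\equiv G(X)\Bigl(\frac{1+\tau^pb^p}{1-\tau^pb^p}\Bigr)^{\varpi/4p}.$$
Here $\varpi/4p$ is a unit, $G'(0)=1$, and $b/X$ is a unit of $\Zp[[X]]$. So modulo $p$, $\widetilde X-X$ is $\tau^pX^p$ times a unit of $\Fp[[X,\tau^pX^p]]$. As $\widetilde X/X=Y^{1/2}$ is even in $X$, its reduction lies in $1+\omega\Fp[[Z,\omega]]^\ast$.

Next multiply the two equations (1.5). This shows that $J_0^2$, and hence $J_0$ and $J$, are integral, and that $J^2\equiv\widetilde X/X$ modulo $p$. This proves (1).

For $u\in M'[1/p][[\tau]]$, direct computation gives
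\begin{equation}
(1+\theta\varepsilon)\,{\cal P}u-u=\nabla\Bigl(\sum_{r\geq1}\frac{\varepsilon^r}{r!}\nabla^{r-1}u\Bigr).\tag{1.6}
\end{equation}
The substitution $Z\mapsto YZ$ is an automorphism of $\Zp[[Z,\tau]]$, and $1+\theta\varepsilon=1+\theta Y/Y$ is a unit. So there is a unique $f_1\in\Zp[[Z,\tau]]$ with $(1+\theta\varepsilon)f_1(YZ,\tau)=fJ^k$. By the invariance of residues under a change of variable, $[Z^l]f_1=[Z^l]\,fY^{-l}J^k$. Now (2) follows from (1.4) and (1.6) with $u=f_1v_0^{\otimes k}$.

\head{2. A lower bound on average}

From now on we write $\rho=p/(p-1)$. This section proves the following estimate.

\stat{Proposition 2.1.} For all integers $n\geq1$, $a\geq0$ and $r\geq0$, we have
$$\int_{\Zp}\ord c_n(a+p^ry)\,dy\ \geq\ \rho\,n(n-1)-np^r-2n(1+\log_p2n).$$

Fix $n,a,r$. For $j\geq0$, put
$$n_j=\Bigl[\frac j{ep^r}\Bigr],\qquad m_j=p^rn_j,\qquad i_j=j-em_j,\qquad h_j=2i_j+pm_j=2j+m_j.$$
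The sequence $h_j$ is increasing, and $2\rho j-p^r\leq h_j\leq3j$. Define
$$a_{lj}(s)=[Z^{l-i_j}\tau^{pm_j}]\,Y^{-l}J^s,\qquad\Delta(s)=\det\bigl(a_{lj}(s)\bigr)_{0\leq l,j<2n}.$$
These are polynomials in $s$ that map $\Zp$ into $\Zp$. Proposition 2.1 follows at once from the next two lemmas.

\stat{Lemma 2.2.} For every $s\in\Zp$, we have
$$\ord c_n(s)+\ord\Delta(s)\geq h_0+\cdots+h_{n-1}.$$

\stat{Proof.} By passing to the limit, it is enough to prove the inequality with $s$ replaced by a positive integer $k$, and $c_n(s)$ replaced by the coefficient of $T^n$ in $L_k(T)$. We may assume $\Delta(k)\neq0$.

We first pass to a space of finite dimension. Let $M[1/p]=M_{\leq h}\oplus M_{>h}$ be the slope decomposition for $\beta$ (see [S]), where $h$ exceeds all slopes of $L_k(T)$. By (1.2), $\nabla$ maps $M_{\leq h-1}$ into $M_{\leq h}$ and $M_{>h-1}$ into $M_{>h}$. Put $W=M_{\leq h}/\nabla M_{\leq h-1}$. The projection $q:M[1/p]\to W$ is continuous, commutes with $\beta$, and kills $\nabla M[1/p]$. By (1.3),
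$$L_k(T)\det(1-pT\beta,M_{\leq h-1})=\det(1-T\beta,W)\det(1-T\beta,\nabla M_{\leq h-1}).$$
The last factor on the right divides the second factor on the left. Hence $L_k(T)$ divides $\det(1-T\beta,W)$.

Let $\Lambda=q(M')$. Since $\beta$ is bijective on $W$, (1.2) shows that $\Lambda$ is a lattice in $W$ and that $\beta q(M)\subset\Lambda$. The coefficients of $(v_0+\tau\varpi v_1)^{\otimes k}$ generate $M'$ over $A'$. So by Proposition 1.4 (2), the vectors $w_l=q(Z^lv_0^{\otimes k})$ generate $\Lambda$ over $\Zp$. As $Z=\varpi^2z$, we have $\beta w_l\in p^{2l}\Lambda$.

Now consider the coefficient of $\tau^{pm_j}$ in
$$Z^{i_j}(1-\tau^2b^2)^{-k/2}(v_0+\tau\varpi v_1)^{\otimes k}.$$
It lies in $p^{h_j}M$, because $Z$ and $b^2$ lie in $p^2A$. By Proposition 1.4 (2), its image in $W$ is $f_j=\sum_la_{lj}(k)w_l$. Therefore $\beta f_j\in p^{h_j}\Lambda$.

Let $\Lambda_0$ be generated by the $f_j$ with $j<2n$ and the $w_l$ with $l\geq2n$. Then $\Lambda/\Lambda_0$ is a quotient of the cokernel of the matrix $(a_{lj}(k))_{l,j<2n}$. So it has length at most $\ord\Delta(k)$, and
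$$\Delta(k)\,{\textstyle\bigwedge^n}\Lambda\subset{\textstyle\bigwedge^n}\Lambda_0.$$
Since $h_{n-1}<4n$, the $n$ smallest of the exponents $h_j$ $(j<2n)$ and $2l$ $(l\geq2n)$ are $h_0,\ldots,h_{n-1}$. So $\bigwedge^n\beta$ maps $\bigwedge^n\Lambda_0$ into $p^{h_0+\cdots+h_{n-1}}\bigwedge^n\Lambda$. Thus every product of $n$ of the eigenvalues of $\beta$ on $W$ has valuation at least $h_0+\cdots+h_{n-1}-\ord\Delta(k)$. The coefficient of $T^n$ in $L_k(T)$ is, up to sign, a sum of such products.

\bigskip
For $\xi\in\OC$ and real $c\geq0$, the set of $y\in\Zp$ with $\ord(y-\xi)>c$ has measure at most $p^{-[c]-1}$. Integrating over $c$, we get
\begin{equation}
\int_{\Zp}\ord(y-\xi)\,dy\leq\frac1{p-1}.\tag{2.1}
\end{equation}

\stat{Lemma 2.3.} We have $\int_{\Zp}\ord\Delta(a+p^ry)\,dy\leq2n(1+\log_p2n)$.

\stat{Proof.} By Proposition 1.4 (1), we can write
$$J^{p^r}=(1+\omega^{p^r}u)(1+p\tau C),\qquad u\in\Zp[[Z,\omega]]^\ast,\quad C\in\Zp[[Z,\tau]].$$
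Then
$$J^{a+p^ry}=J^a\,(1+p\tau C)^y\sum_{i\geq0}\binom yi\omega^{p^ri}u^i.$$
The middle factor lies in $1+p\Zp[y][[Z,\tau]]$, because $p^i/i!\in p\Zp$ for $i\geq1$. Only the terms with $i\leq n_j$ contribute to the coefficient of $\tau^{pm_j}$. Hence $n_j!\,a_{lj}(a+p^ry)$ lies in $\Zp[y]$. Its reduction modulo $p$ is the coefficient of $Z^{l-j}\omega^{m_j}$ in
$$Y^{-l}J^a\sum_{i=0}^{n_j}n_j!\binom yi\omega^{p^ri}u^i\ \in\ \Fp[y][[Z,\omega]].$$
This coefficient is zero for $l<j$. For $l=j$ it has degree exactly $n_j$, with leading coefficient $u(0,0)^{n_j}$.

So the polynomial $\bigl(\prod_{j<2n}n_j!\bigr)\Delta(a+p^ry)$ lies in $\Zp[y]$, and its reduction is nonzero of degree $\sum n_j$. It therefore has $\sum n_j$ zeros $\xi$ in $\OC$, and its valuation at $y\in\Zp$ is $\sum_\xi\ord(y-\xi)$. By (2.1), the integral in the lemma is at most
$$\sum_{j<2n}\Bigl(\frac{n_j}{p-1}-\ord n_j!\Bigr).$$
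Each summand is the sum of the $p$-adic digits of $n_j$ divided by $p-1$, which is at most $1+\log_p2n$.

\head{3. The slopes of the $L$-functions of symmetric products}

We need the following facts from [FW], Theorem 0.2.

(a) The degree $d(k)$ of $L_k(T)$ is $\frac{k+1}2-[\frac k{2p}+\frac12]$ for odd $k$, and $\frac k2-[\frac k{2p}]$ for even $k$.

(b) We have $L_k=P_kM_k$, where the reciprocal roots of $M_k$ are permuted by $\alpha\mapsto p^{k+1}/\alpha$. For odd $k$, $P_k=1-T$. For even $k$, $P_k$ is $1-T$ times a product of at least $[\frac k{2p}]$ factors $1\pm p^{k/2}T$.

As $k$ runs over the odd positive integers, $d(k)$ starts at $1$ and increases by steps of $0$ or $1$. We have $k=2\rho\,d(k)+O(1)$ and, for $r\geq1$,
\begin{equation}
d(k+2p^r)=d(k)+p^{r-1}(p-1).\tag{3.1}
\end{equation}

\stat{Lemma 3.1.} (1) If $k$ is odd and $n=d(k)$, then
$$\ord c_n(k)=\frac{(n-1)(k+1)}2=\rho n^2+O(n).$$

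(2) The function $c_n(s)$ is a power series that converges on $\OC$ and has $O(n^2)$ zeros there.

\stat{Proof.} The Euler product shows that $L_k(T)$ is congruent modulo $p$ to the zeta function of ${\bf G}_m$, hence to $1-T$. So the $n-1$ slopes of $M_k$ are positive. By (b), they are less than $k+1$ and their mean is $(k+1)/2$. The slopes of the second factor in (0.1) are at least $k+1$. This gives (1).

If $u$ is a $1$-unit of $K$, then $\ord\log u\geq2/(p-1)$, so the coefficient of $s^i$ in $u^s$ has valuation at least $i/(p-1)$. By the Euler product, the same is true of the coefficient of $s^i$ in $c_n(s)$. By (1), some coefficient of $c_n(s)$ has valuation $O(n^2)$. The number of zeros in $\OC$ is the largest index at which the valuation of the coefficients is minimal, so (2) follows.

\stat{Lemma 3.2.} Let $f\neq0$ be a power series that converges on $\OC$ and has at most $D$ zeros there. Let $\mu$ be the minimum of $\ord f$ on $\Zp$, and let $a\in\Zp$.

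(1) For $r\geq0$, we have $\ord f\geq\mu-D/p^r$ on the disc $a+p^r\OC$.

(2) Let $r\geq1$, and let $\xi_1,\ldots,\xi_m$ be the zeros of $f$ in $a+p^r\OC$, with multiplicities. Then $m\leq\ord f(a)-\mu+D/p^{r-1}$, and for $s$ in this disc,
$$\ord f(s)\leq\ord f(a)+\sum_{i=1}^m\bigl(\ord(s-\xi_i)-r\bigr).$$

\stat{Proof.} By the Weierstrass preparation theorem, we may assume that $f=c\prod(s-\xi)$ is a polynomial of degree at most $D$ with all its zeros in $\OC$. The minimum of $\ord f$ on $a+p^r\OC$ is
$$f_r=\ord c+\sum_\xi\min\bigl(r,\ord(a-\xi)\bigr).$$

Part (1) is Amice's estimate [A]. Write $f=\sum_{i\leq D}a_i\binom si$, so that $\ord a_i\geq\mu$. On the disc, $\ord\binom si$ is at least
$$\sum_{l=1}^r[i/p^l]-\ord i!=-\sum_{l>r}[i/p^l]\geq-D/p^r.$$

For (2), note that $m\leq f_r-f_{r-1}$ and $f_r\leq\ord f(a)$, and apply (1) to $f_{r-1}$. Finally, $\ord f(s)=f_r+\sum_i(\ord(s-\xi_i)-r)$ for $s$ in the disc.

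\bigskip
Let $\mu_n$ be the minimum of $\ord c_n$ on $\Zp$.

\stat{Lemma 3.3.} We have $\mu_n\geq\rho n^2-O(n^{3/2})$.

\stat{Proof.} Let $n\geq2$, and choose $r$ with $\sqrt n\leq p^r<p\sqrt n$. Let $a\geq0$ be an integer at which the minimum is attained. By Lemmas 3.1 and 3.2, $c_n$ has $O(n^{3/2})$ zeros in $a+p^r\OC$. By Lemma 3.2 (2) and (2.1), the mean of $\ord c_n$ over $a+p^r\Zp$ is at most $\mu_n+O(n^{3/2})$. By Proposition 2.1, this mean is at least $\rho n^2-O(n^{3/2})$.

\stat{Proposition 3.4.} For every $n\geq4p^2$ there is a set $\Xi_n\subset\OC$ with $O(n^2)$ elements that has the following property. If $s\in\Zp$, $c\geq1$, and $\ord(s-\xi)\leq c$ for all $\xi\in\Xi_n$, then
$$N_s(n)\leq\rho n^2+O(c\,n^{3/2}).$$
Moreover, $\int_{\Zp}N_s(n)\,ds\leq\rho n^2+O(n^{3/2})$.

\stat{Proof.} Again take $\sqrt n\leq p^r<p\sqrt n$, so that $p^r<n/2$. Let $U$ be a residue class modulo $p^r$ in $\Zp$. By (3.1), $U$ contains odd positive integers $k_-,k_+$ whose degrees $n_\pm=d(k_\pm)$ satisfy
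$$n-p^r\leq n_-\leq n\leq n_+\leq n+p^r.$$
By Lemmas 3.1 and 3.3, $\ord c_{n_\pm}(k_\pm)-\mu_{n_\pm}=O(n^{3/2})$. So by Lemma 3.2, $c_{n_\pm}$ has $O(n^{3/2})$ zeros $\xi$ in $k_\pm+p^r\OC$, and for $s\in U$,
\begin{equation}
\ord c_{n_\pm}(s)\leq\rho n_\pm^2+O(n)+\sum_\xi\bigl(\ord(s-\xi)-r\bigr).\tag{3.2}
\end{equation}
Let $\Xi_n$ consist of these zeros, for both signs and all $p^r$ classes $U$.

The Newton polygon is convex and lies on or below the two points $(n_\pm,\ord c_{n_\pm}(s))$. Between $n_-$ and $n_+$, the chord of the parabola $\rho x^2$ exceeds the parabola by $O(p^{2r})=O(n)$. So (3.2) gives the first assertion. The second follows by integrating (3.2) over $U$ and using (2.1).

\stat{Proof of Theorem 0.2.} For $C>0$, the function $\max(0,\rho x^2-Cx^{3/2})$ is convex on $x\geq0$. So Lemma 3.3 gives the lower bound for $N_s(n)$. Proposition 3.4 gives the upper bound for its mean.

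\stat{Proof of Theorem 0.1.} Let ${\cal E}_n$ be the set of $s\in\Zp$ with $\ord(s-\xi)>(\log n)^2$ for some $\xi\in\Xi_n$. It is covered by $O(n^2)$ balls of diameter at most $p^{-(\log n)^2}$. By Theorem 0.2 and Proposition 3.4,
\begin{equation}
N_s(n)=\rho n^2+O\bigl(n^{3/2}(\log n)^2\bigr)\qquad(s\notin{\cal E}_n).\tag{3.3}
\end{equation}
Let $n$ be large and put $h=[n^{3/4}\log n]$. We have
$$\frac{N_s(n)-N_s(n-h)}h\leq\sigma_n(s)\leq\frac{N_s(n+h)-N_s(n)}h.$$
So (3.3) gives
\begin{equation}
\sigma_n(s)=2\rho n+O(n^{3/4}\log n)\qquad(s\notin{\cal E}_{n-h}\cup{\cal E}_n\cup{\cal E}_{n+h}).\tag{3.4}
\end{equation}

Let ${\cal E}$ be the set of $s$ that lie in infinitely many ${\cal E}_n$. The series $\sum n^2p^{-\eta(\log n)^2}$ converges for every $\eta>0$, so ${\cal E}$ has Hausdorff dimension zero. This proves (1).

Part (2) is trivial for bounded $n$. For large $n$, the three sets excluded in (3.4) contain $O(n^2+x/n^2)$ positive integers $k\leq x$, since a ball of diameter at most $p^{-c}$ contains at most $1+xp^{-c}$ of them. Only $O(n)$ integers $k$ have $d(k)<n$. This proves (2).

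Let $k$ be even. By (b) and (0.1), $L(k,T)$ has at least $[k/2p]$ slopes equal to $k/2$. The $c_n$ are continuous and satisfy Lemma 3.3, so the same holds for all $s$ in an open neighborhood $U_k$ of $k$. The set
$$\bigcap_{m\geq1}\ \bigcup_{k\geq m,\ 2|k}U_k$$
is a dense $G_\delta$ in $\Zp$. For $s$ in this set, the number of slopes up to $x$ jumps by at least $x/p-1$ at arbitrarily large values of $x$. So it is not asymptotic to $x/2\rho$. This proves (3).

\stat{Proof of Theorem 0.3.} Apply Lemma 3.2 (1) to $c_n$, with $p^r$ the least power of $p$ exceeding its number of zeros. We get $\ord c_n\geq\mu_n-1$ on $s+p^r\OC$, where $r=O(\log2n)$. Expanding $c_n$ at $s$, we deduce that for all $s'\in\Zp$,
\begin{equation}
\ord\bigl(c_n(s')-c_n(s)\bigr)\geq\mu_n-1-r+\ord(s'-s).\tag{3.5}
\end{equation}

The slopes of $L(s,T)$ up to $x$ and their multiplicities are determined by the function $y\mapsto\min_n(\ord c_n(s)-ny)$ on $y\leq x+1$. This minimum is at most $0$. So by Lemma 3.3, only indices $n=O(x)$ can attain it, for any weight.

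Let $s\notin{\cal E}$. By (3.3), (3.5) and Lemma 3.3, for $C_s$ large the hypothesis implies $\ord(c_n(s')-c_n(s))>N_s(n)$ for all these indices. So the functions attached to $s$ and $s'$ coincide.

\head{4. The unit root $L$-function}

To exclude cancellation, we move the weight to a region where all the slopes can be computed.

The element $\gamma^2$ is a uniformizer of $K$, and $u\mapsto\gamma^{-2}\log u$ identifies the group ${\cal U}$ of $1$-units of $K$ with ${\cal O}_K$. By [ST], \S3, the locally $K$-analytic characters ${\cal U}\to\Cp^\ast$ correspond bijectively to the points $\xi$ of the open unit disc of $\Cp$. Moreover, if $\kappa_\xi$ is the character corresponding to $\xi$, then for each $u$ the value $\kappa_\xi(u)$ is given by a series in $1+\xi\OC[[\xi]]$. For $i=0,1$, put
$$F_i(\xi,T)=\prod_\lambda\prod_{m\geq i}\Bigl(1-\kappa_\xi(\pi_1(\lambda))\Bigl(\frac{\pi_2(\lambda)}{\pi_1(\lambda)}\Bigr)^mT^{\deg\lambda}\Bigr)^{-1}\in\OC[[\xi,T]].$$
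When $\kappa_\xi(u)=u^s$, these are $L(s,T)$ and $L(s-2,pT)$.

\stat{Lemma 4.1.} The series $F_0$ and $F_1$ converge for $|\xi|<1$ and all $T$.

\stat{Proof.} By Lemmas 3.1--3.3 and since $\rho>1$, there is an $r\geq1$ such that for all large $n$ we have $\ord c_n\geq n^2$ on $\Zp+p^r\OC$. Suppose $\ord\xi\geq r+1$. Then $\log\kappa_\xi$ defines a locally $K$-analytic, hence linear, homomorphism ${\cal O}_K\to\xi\OC$. So $\kappa_\xi(u)=u^s$ with $\ord s\geq r$.

Thus for large $n$, the coefficient $\sum_jf_j\xi^j$ of $T^n$ in $F_i$ satisfies $\ord f_j\geq0$ and $\ord f_j+(r+1)j\geq n^2$. For $0<\eta<1$, it follows that $\ord f_j+\eta j\geq\eta n^2/(r+1)$. This proves the lemma.

\bigskip
Let $\chi$ be the character of ${\cal U}$ given by $\chi(1+\gamma^2y)=\zeta^{\bar y}$, where $\bar y\in\Fp$ is the residue of $y$. For $s\in\OC$, let $L^\chi(s,T)$ be the value of $F_0$ at the character $\chi(u)u^s$. The value of $F_1$ there is $L^\chi(s-2,pT)$.

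\stat{Lemma 4.2.} For every $s\in\OC$, the slopes of $L^\chi(s,T)$ are $0,1,2,\ldots$, each with multiplicity one. The reciprocal zero $\alpha_j(s)$ of slope $j$ is a convergent power series on $\OC$, and $\alpha_0=1$. Moreover, $\chi(\pi_1(\lambda))=\zeta^{{\rm Tr}\,\lambda}$.

\stat{Proof.} We first normalize the matrix $B$ of \S1. Modulo $Z$, the $v_0$-coordinate of a class in $V'$ is the constant term of any representative. So the upper left entry of $B$ is $1+z$ modulo $z^2$. The class $\nabla v_1$ is represented by $D_1D_21\in zR$. So the compatibility of $\Phi$ with $\nabla$ gives $B(0)v_1=pv_1$. After replacing $v_0$ by $v_0+cv_1$ for a suitable $c\in p\Zp$, we have
$$B=\begin{pmatrix}B_{00}&B_{01}\\ pB_{10}&pB_{11}\end{pmatrix},\qquad B_{ij}\in\delta_{ij}+zA,\qquad B_{00}\equiv1+z\pmod{(pz,z^2)}.$$
Modulo $\gamma^4$, the matrix $B(\gamma^2t)$ is triangular with diagonal entries $1+\gamma^2t$ and $p$. By (1.1), $\pi_1(\lambda)\equiv1+\gamma^2{\rm Tr}\,t$ modulo $\gamma^4$. Hence
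$$\chi(\pi_1(\lambda))=\zeta^{{\rm Tr}\,\lambda}=\prod_{i<\deg\lambda}E(\gamma t^{p^i}).$$

Put $x=\gamma t$, so that $z=\gamma x$. For pairs $(i,m)$ and $(i',m')$ of non-negative integers, let
$$Q_{(i,m),(i',m')}=[x^{pi-i'}w^m]\;E(x)\,(B_{00}+B_{10}w)^{s-m'}(B_{01}+B_{11}w)^{m'}.$$
Since $\gamma^l/l!\in\gamma\Zp[\gamma]$ for $l\geq1$, these entries lie in $\Zp[\gamma][s]$. They are congruent modulo $\gamma$ to $E_{pi-i'}\delta_{mm'}$, where $E_l=[x^l]E$. Let ${\cal D}(s,T)$ be the Fredholm determinant of the matrix $(\varpi^ip^mQ_{(i,m),(i',m')})$.

When $s$ is a positive integer $k$, the block $m,m'\leq k$ is the matrix of the Dwork operator of $E(\gamma t)\,{\rm Sym}^kB$. Apply the trace formula and let $k$ tend to infinity with a given $p$-adic limit. We get
\begin{equation}
L^\chi(s,T)={\cal D}(s,T)/{\cal D}(s,pT)\tag{4.1}
\end{equation}
for $s\in\Zp$. The coefficients of both sides are analytic on $\OC$, so (4.1) holds for all $s\in\OC$.

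The $L$-function of the character $\zeta^{{\rm Tr}\,\lambda}$ on ${\bf G}_m$ is $1-T$. So the Fredholm determinant of $(\varpi^iE_{pi-i'})$ is $\prod_{i\geq0}(1-p^iT)$. Its coefficient of $T^n$ has valuation $n(n-1)/2$. This forces $\det(E_{pi-i'})_{0\leq i,i'<n}$ to be a unit for every $n$.

Consequently, for every $j$, the principal minor of $Q$ on the set $i+m\leq j$ is a unit. It follows that ${\cal D}(s,T)$ has exactly $j+1$ slopes equal to $j$ for each integer $j\geq0$, and no others. As $L^\chi(s,T)$ is entire by Lemma 4.1, its slopes are given by (4.1) as stated.

The coefficient of $T^n$ in $L^\chi$ is therefore $p^{n(n-1)/2}$ times a unit of $\OC\langle s\rangle$. Hensel's lemma in this ring gives the analytic functions $\alpha_j$. Finally, the row $(0,0)$ of $Q$ is $(1,0,0,\ldots)$, so $\alpha_0=1$.

\stat{Lemma 4.3.} For all but countably many $s\in\OC$, the functions $L^\chi(s,T)$ and $L^\chi(s-2,pT)$ have no common zero.

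\stat{Proof.} By Lemma 4.2, it suffices to show that for each $j\geq0$, the analytic function $\alpha_{j+1}(s)-p\alpha_j(s-2)$ is not identically zero.

Let $k\geq0$ be an integer, and let ${\cal L}$ be the Artin--Schreier sheaf with trace function $\zeta^{{\rm Tr}\,\lambda}$. As in (0.1),
$$L^\chi(k,T)=L({\bf G}_m,{\rm Sym}^k({\rm Kl}_2)\otimes{\cal L},T)\,L^\chi(-k-2,p^{k+1}T).$$
The breaks of ${\rm Sym}^k({\rm Kl}_2)$ at $\infty$ are at most $1/2$, and that of ${\cal L}$ is $1$. So the tensor product is totally wild there, and the first factor on the right is a polynomial. Comparing slopes, we see that its reciprocal roots are $\alpha_0(k),\ldots,\alpha_k(k)$, and that $\alpha_{k+1}(k)=p^{k+1}$. By Deligne [De], $\alpha_0(k),\ldots,\alpha_k(k)$ are algebraic numbers of complex absolute value at most $p^{(k+1)/2}$.

For $j\geq1$, take $s=j+1$. Then $p\alpha_j(j-1)=p^{j+1}$, whereas $\alpha_{j+1}(j+1)$ has absolute value at most $p^{(j+2)/2}<p^{j+1}$.

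For $j=0$, suppose that $\alpha_1(s)=p$ identically. Then $F_0(\xi,1/p)$ has uncountably many zeros, so it vanishes identically by Lemma 4.1. But $L(1,T)=(1-T)L(-3,p^2T)$ does not vanish at $T=1/p$.

\stat{Proof of Theorem 0.4.} Suppose that $L(s,T)$ and $L(s-2,pT)$ have a common zero for uncountably many $s\in\Zp$. The open unit disc is an increasing union of countably many closed discs. So by Lemma 4.3, some closed disc ${\bf B}$ contains uncountably many $\xi$ at which $F_0$ and $F_1$ have a common zero, and also infinitely many $\xi$ at which they have none.

The analytic set $F_0=F_1=0$ in ${\bf B}\times{\bf A}^1$ is then uncountable, so it has dimension one. Hence it contains an irreducible component of the Fredholm hypersurface $F_0=0$. Every such component is the zero locus of an entire series $1+\sum_{n\geq1}g_n(\xi)T^n\neq1$ over ${\bf B}$; see [CM], \S1.3, and [C], \S4.

A nonzero $g_n$ has only finitely many zeros in ${\bf B}$, and a non-constant entire function on $\Cp$ has a zero. So $F_0$ and $F_1$ have a common zero at all but finitely many $\xi\in{\bf B}$. This contradiction proves the first assertion. The second follows by applying Theorem 0.1 (1) to $s$ and to $s-2$.

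\bigskip
\bigskip
\noindent{\bf References}

\bigskip
\noindent [A] Y. Amice, {\it Interpolation $p$-adique}, Bull. Soc. Math. France 92 (1964), 117--180.

\medskip
\noindent [BP] J. Bergdall and R. Pollack, {\it Slopes of modular forms and the ghost conjecture}, Int. Math. Res. Not. (2019), 1125--1144.

\medskip
\noindent [C] B. Conrad, {\it Irreducible components of rigid spaces}, Ann. Inst. Fourier 49 (1999), 473--541.

\medskip
\noindent [CM] R. Coleman and B. Mazur, {\it The eigencurve}, in Galois Representations in Arithmetic Algebraic Geometry, 1--113, Cambridge University Press 1998.

\medskip
\noindent [De] P. Deligne, {\it La conjecture de Weil II}, Publ. Math. IHES 52 (1980), 137--252.

\medskip
\noindent [Dw] B. Dwork, {\it Bessel functions as $p$-adic functions of the argument}, Duke Math. J. 41 (1974), 711--738.

\medskip
\noindent [DWX] C. Davis, D. Wan and L. Xiao, {\it Newton slopes for Artin--Schreier--Witt towers}, Math. Ann. 364 (2016), 1451--1468.

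\medskip
\noindent [FSY] J. Fres\'an, C. Sabbah and J.-D. Yu, {\it Hodge theory of Kloosterman connections}, Duke Math. J. 171 (2022), 1649--1747.

\medskip
\noindent [FW] L. Fu and D. Wan, {\it $L$-functions for symmetric products of Kloosterman sums}, J. Reine Angew. Math. 589 (2005), 79--103; arXiv:math/0409372.

\medskip
\noindent [G] F. Gouv\^ea, {\it Where the slopes are}, J. Ramanujan Math. Soc. 16 (2001), 75--99.

\medskip
\noindent [H1] C. D. Haessig, {\it $L$-functions of symmetric powers of Kloosterman sums (unit root $L$-functions and $p$-adic estimates)}, Math. Ann. 369 (2017), 17--47.

\medskip
\noindent [H2] C. D. Haessig, {\it Kloosterman sums and Hecke polynomials in characteristics 2 and 3}, arXiv:2012.00570.

\medskip
\noindent [HS1] C. D. Haessig and S. Sperber, {\it Symmetric power $L$-functions for families of generalized Kloosterman sums}, Trans. Amer. Math. Soc. 369 (2017), 1459--1493.

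\medskip
\noindent [HS2] C. D. Haessig and S. Sperber, {\it Symmetric power $L$-functions of the hyper-Kloosterman family}, arXiv:2402.13051.

\medskip
\noindent [LTXZ] R. Liu, N. X. Truong, L. Xiao and B. Zhao, {\it Slopes of modular forms and geometry of eigencurves}, arXiv:2302.07697.

\medskip
\noindent [LWX] R. Liu, D. Wan and L. Xiao, {\it The eigencurve over the boundary of weight space}, Duke Math. J. 166 (2017), 1739--1787.

\medskip
\noindent [R] P. Robba, {\it Symmetric powers of the $p$-adic Bessel equation}, J. Reine Angew. Math. 366 (1986), 194--220.

\medskip
\noindent [S] J.-P. Serre, {\it Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IHES 12 (1962), 69--85.

\medskip
\noindent [ST] P. Schneider and J. Teitelbaum, {\it $p$-adic Fourier theory}, Documenta Math. 6 (2001), 447--481.

\medskip
\noindent [W1] D. Wan, {\it Dimension variation of classical and $p$-adic modular forms}, Invent. Math. 133 (1998), 449--463.

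\medskip
\noindent [W2] D. Wan, {\it Rank one case of Dwork's conjecture}, J. Amer. Math. Soc. 13 (2000), 853--908.

\medskip
\noindent [WY] B. Wei and L. Yang, {\it Infinite symmetric power $L$-functions of the hyper-Kloosterman family}, arXiv:2512.02388.

\end{document}
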